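\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Stability of rigidly rotating fluid interiors of the $(2+1)$ dimensional BTZ spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many regular perfect fluid interiors of the Ba\~nados--Teitelboim--Zanelli (BTZ) spacetime are known, but the stability of the rotating ones has been studied only numerically and in circular symmetry. We treat the linear problem analytically for rigidly rotating stars of finite radius, with any smooth causal barotropic equation of state and at any rotation rate. All these stars are stable against non-circular perturbations. They are also stable against circular perturbations below the turning point of the mass at fixed angular momentum. For a rotating star, the turning point is the onset of instability if and only if the equation of state lies in an explicit exceptional family. This proves one half of a conjecture of Gundlach and Bourg, and shows that the other half holds for this family, which extends to $p=\kappa\rho$, but fails in general. A closed form rotating extension of the solution of Sharma, Rahaman and Karar provides counterexamples.
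\end{abstract}

\maketitle

\section{Introduction}

In $(2+1)$ dimensions the matter determines the whole curvature, so some questions that require numerical work for real stars can be answered exactly. With a negative cosmological constant, the exterior of a star is a BTZ spacetime \cite{BTZ} of mass $M$ and angular momentum $J$. Cruz and Zanelli \cite{CZ} studied static fluid interiors, and Garc\'ia and Campuzano \cite{GC} reduced all of them to quadratures. Sharma, Rahaman and Karar \cite{SRK} found a simple one with $g_{rr}=e^{Ar^2}$. They checked its regularity, energy conditions and sound speed, and proposed a ring of negative energy at its surface to prevent collapse. Rigid rotation was included by Lubo, Rooman and Spindel \cite{LRS} and by Cataldo \cite{Cataldo}. Gundlach and Bourg \cite{GB} then classified the regular rigidly rotating stars for an arbitrary equation of state (EOS).

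Less is known about stability. Feng \cite{Feng} derived the radial pulsation equation for static stars. Gundlach and Bourg conjectured that, of two rigidly rotating stars with the same $M$ and $J$, the less compact is stable and the more compact is unstable \cite{GB,GBD}. Circularly symmetric simulations with $p=\rho/2$ support this \cite{GBD}. In $(3+1)$ dimensions, rotating stars suffer a non-axisymmetric instability \cite{Friedman,GSW}. There, a mass maximum at fixed $J$ signals secular instability \cite{FIS}, but it need not be the dynamical threshold. This has been seen numerically \cite{TRY}, and there are rigorous Newtonian results \cite{LW,CLW}.

Here we establish the following results for the linearized Einstein--Euler equations, with no slow rotation or weak field approximation.
\begin{enumerate}
\item Every rigidly rotating causal star of finite radius is stable against all non-circular perturbations.
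\item It is stable against circular perturbations if $(\partial M/\partial p_c)_J>0$, where $p_c$ is the central pressure.
\item For $J\ne0$, stability is lost at the turning point $(\partial M/\partial p_c)_J=0$ if and only if the particle density $n$ and the enthalpy per particle $h$ obey
\begin{equation}
n\propto h^3\,(h^2-h_R^2)^\nu \label{exc}
\end{equation}
throughout the star. Here $h_R$ is the surface enthalpy and $\nu$ is a constant. For such an EOS all stars beyond the turning point are unstable. Otherwise there are pairs of stable stars with the same $M$ and $J$ near the turning point.
\end{enumerate}
Sections II and III recast the known equilibria. The new results are derived in Section IV, which ends with an application to the solution of \cite{SRK}.

\section{Interior spacetime}

We set the speed of light, $8\pi$ times Newton's constant, and $-\Lambda$ equal to one. As a linear map, the Einstein tensor is then
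\begin{equation}
G=1+T=(1+p)+w\,u\otimes u,\qquad w=\rho+p .
\end{equation}
We write the EOS as $p=p(h)$, with $n=dp/dh$ and $w=nh$. We assume that $p$ vanishes at some $h_R>0$. Above $h_R$, in the range considered, we assume that $p$ is smooth and that
\begin{equation}
n>0,\qquad \mu\equiv\frac{d\rho}{dp}=\frac{d\ln n}{d\ln h}\ge1 . \label{causal}
\end{equation}
The surface density may be zero or positive. Perturbations obey the same EOS. Subscripts $c$ and $R$ denote central and surface values.

The stars of \cite{GB} are labelled by $p_c>0$ and an angular velocity $\Omega$ with $|\Omega|<1$. Put
\begin{equation}
\epsilon=1-\Omega^2,\qquad f=\epsilon+p,\qquad c=\epsilon+p_c .
\end{equation}
(The parameters $\mu,\Omega$ of \cite{GB} are our $\epsilon/c$, $\Omega/\sqrt c$.) Take a Minkowski plane with orthonormal basis $e_0,e_2$, and let $\perp$ be the linear map exchanging them. In comoving coordinates the metric is
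\begin{equation}
\mathbf{g}=ds^2+(k\,dt+X\,d\varphi)\cdot(k\,dt+X\,d\varphi). \label{metric}
\end{equation}
The vectors $k(s)$ and $X(s)$ lie in this plane and represent the Killing fields $\partial_t$ and $\partial_\varphi$. With a prime for $d/ds$, they are given by
\begin{equation}
k''=(1+p)k,\qquad k(0)=e_0,\quad k'(0)=\Omega e_2,\qquad cX=k'^\perp-\Omega k, \label{kX}
\end{equation}
where $k=yu$, $u\cdot u=-1$ and $h=h_c/y$.

To check this, note that the shape operator $\mathsf S$ of a cylinder of constant $s$, defined by $\mathsf Sk=k'$ and $\mathsf SX=X'$, is symmetric with determinant $1+p$. Also $V=k$ and $V=X$ both solve $V''=(1+p)V-w(V\cdot u^\perp)u^\perp$. These are the normal and tangential field equations. The frame $e_0$, $e_1=\partial_s$, $e_2$ is parallel along the radii, and we take it to be positively oriented.

We shall use the variables
\begin{equation}
Y=y^2,\quad x=Y-1,\quad \tau=\frac xY,\quad \Phi=\int_0^xf\,dx,\quad K=Y\Phi+\Omega^2x^2 .
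\end{equation}
The first integrals of Eq.~(\ref{kX}) are $k^\perp\cdot k'=\Omega$ and $x'=2\sqrt K$. Hence
\begin{equation}
X=-l\,u+b\,u^\perp,\quad b=\frac{y'}c=\frac{\sqrt K}{cy},\quad l=\frac{\Omega x}{cy},\quad r^2\equiv X\cdot X=\frac{\Phi}{c^2},
\end{equation}
and
\begin{equation}
f_x=-\frac w{2Y},\qquad w_x=-\frac{(1+\mu)w}{2Y}. \label{fw}
\end{equation}

\section{Exterior spacetime and matching conditions}

The surface lies at $y=h_c/h_R$. Beyond it we continue Eq.~(\ref{kX}) with $p=0$. Since $cX'=(1+p)k^\perp-\Omega k'$, both fundamental forms are continuous. No surface layer is present, and the ring proposed in \cite{SRK} is not needed.

The exterior is BTZ, with $M=X\cdot X-X'\cdot X'$ and $J=2X^\perp\cdot X'$. In terms of $P=\int_0^{x_R}p\,dx$, which does not depend on $\Omega$,
\begin{equation}
M=\frac{(1+\Omega^2)P-\epsilon^2}{c^2},\qquad J=\frac{2\Omega P}{c^2}. \label{MJ}
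\end{equation}
In particular,
\begin{equation}
M\pm J=\frac{(1\pm\Omega)^2P-\epsilon^2}{c^2}>-1. \label{gap}
\end{equation}

\section{Stability features}

\subsection{Maximum mass}

Define
\begin{align}
I&=\tfrac12\int_0^xw\,dx=c+\Phi-Yf, & j&=\tfrac12\int_0^x\tau w\,dx=\Phi-xf,\\
Z&=(w_c+I)j-I^2, & F&=fI^2-(I-c-4\Omega^2)Z .
\end{align}
At the surface $j_R=P$ and $I_R=P+p_c$, so that
\begin{equation}
F_R=(1-\Omega^2)(P+p_c)^2-(P-1-3\Omega^2)(\rho_cP-p_c^2). \label{FR}
\end{equation}
From $I_R=h_c^2\int_0^{p_c}h^{-2}dp$ we get $dP/dp_c=2I_R/w_c$. Differentiating Eq.~(\ref{MJ}) then gives
\begin{equation}
\frac{\partial J}{\partial\Omega}=\frac{2P(c+4\Omega^2)}{c^3}>0,\qquad
\left(\frac{\partial M}{\partial p_c}\right)_J=\frac{2\epsilon F_R}{c^2w_cP(c+4\Omega^2)} . \label{turn}
\end{equation}
Thus the turning points are the zeros of $F_R$. We need two properties of $F$.

First, Eqs.~(\ref{causal}) and (\ref{fw}) give $Yw\le w_c$, and $I-j=\int dI/Y\ge I/Y$. The function $w_c(xI-Yj)-I^2$ vanishes at the centre and has $x$-derivative $w_c(I-j)-wI\ge0$. It equals $YI^2\,d(Z/I)/dI$, so $Z/I$ is non-decreasing from its central value $0$. Therefore
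\[
\frac F{I^2}=f-\left(1-\frac{c+4\Omega^2}{I}\right)\frac ZI
\]
is positive while $I\le c+4\Omega^2$, and is strictly decreasing afterwards. Consequently
\begin{equation}
F_R\ge0\quad\Longrightarrow\quad F>0\ \text{ for }0<x<x_R. \label{Fpos}
\end{equation}

Second, at a zero of $F_R$ we have $\epsilon I_R^2=(P-1-3\Omega^2)Z_R$, so both factors on the right are positive. Using $dZ_R/dp_c=\mu_cP+2Z_R/w_c$, we find there
\begin{equation}
\left(\frac{\partial F_R}{\partial p_c}\right)_\Omega=-\frac{8\Omega^2I_RZ_R}{w_cP}-\mu_cP(P-1-3\Omega^2)<0 . \label{trans}
\end{equation}
So for each $\Omega$ there is at most one turning point. We have $F_R>0$ at all lower central pressures and $F_R<0$ at all higher ones.

\subsection{Non-circular perturbations}

We construct a conserved energy and show that it is positive. It plays the role of the canonical energy in the rotating frame \cite{Friedman,GSW}, and its fluid part is the quadratic current of Hiscock and Lindblom \cite{HL}.

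\emph{Linearized equations.} Let $[V_1,V_2,V_3]=(V_1\times V_2)\cdot V_3$ be the volume form. The curvature operator is $R(V_1,V_2)V_3=-G(V_1\times V_2)\times V_3$. On pairs of vectors $\lambda=(\xi,\theta)$ we use the Killing transport connection \cite{Geroch},
\begin{equation}
\D_V\lambda=\big(\nabla_V\xi+V\times\theta,\ \nabla_V\theta+G(V\times\xi)\big).
\end{equation}
Write $\nabla_Vk=\tilde k\times V$ and $\nabla_VX=\tilde X\times V$. Then $(k,\tilde k)$ and $(X,\tilde X)$ are $\D$-parallel, with $\tilde k=k'^\perp$ and $\tilde X=X'^\perp$.

We describe the fluid by the vector $\beta=h_cu/h$, which equals $k$ in equilibrium. Then $T^{ab}=\partial(p\beta^a)/\partial\beta_b$, and $p\beta^a$ is itself a gradient with respect to $\beta$. Hence all $\beta$-derivatives of $T^{ab}$ are totally symmetric. Let $v$ be the perturbation of the triad components of $\beta$, and define a symmetric matrix of two-forms by
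\[
\A(V_1,V_2)v=\delta T[v](V_1\times V_2).
\]
Total symmetry and Killing's equation give $D\A=0$, where $D$ is the covariant exterior derivative.

Let $a=(\delta e,\delta\omega)$ be the perturbation of the triad and spin connection one-forms. The linearized torsion and Einstein equations are the two components of
\begin{equation}
\D a=(0,-\A v). \label{lin}
\end{equation}
Diffeomorphisms and local Lorentz transformations give the pure gauge solutions
\begin{equation}
a=\D\lambda,\qquad v=\pi\lambda\equiv\tilde k\times\xi+k\times\theta .
\end{equation}
The curvature of $\D$ is therefore
\begin{equation}
\D^2\lambda=(0,-\A\,\pi\lambda), \label{curv}
\end{equation}
and applying $\D$ to Eq.~(\ref{lin}) gives the fluid equation $D(\A v)=\A\wedge\pi a$.

We use coordinates in which the surface stays at $s=s_R$. The perturbations are smooth on each side, including the centre, and extend continuously to the surface. There $u\cdot v=0$, because the pressure remains zero. The tangential components $a_t,a_\varphi$ are continuous by the junction conditions.

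\emph{A conservation law.} Consider the skew form
\begin{equation}
\B(\lambda_1,\lambda_2)=[k,\theta_1,\theta_2]+[\tilde k,\xi_1,\theta_2]+[\tilde k,\theta_1,\xi_2]+(1+p)[k,\xi_1,\xi_2],
\end{equation}
which satisfies $\B(\lambda,(0,\theta))=\theta\cdot\pi\lambda$. The key fact is that $\B$ is $\D$-parallel. To see this, differentiate along $V$ with $\D_V\lambda_1=\D_V\lambda_2=0$, using $\nabla_V\tilde k=(1+p)k\times V$. The twelve terms containing neither $w$ nor $V(p)$ cancel in groups of three, by
\[
[V_1\times V,V_2,V_3]+[V_1,V_2\times V,V_3]+[V_1,V_2,V_3\times V]=0 .
\]
Since $V(y)=-[u,\tilde k,V]$, the remaining terms are
\[
w\big([u,\tilde k,\xi_1][u,\xi_2,V]-[u,\tilde k,\xi_2][u,\xi_1,V]\big)+V(p)[k,\xi_1,\xi_2]
=\big(wV(y)+yV(p)\big)[u,\xi_1,\xi_2].
\]
This vanishes by hydrostatic equilibrium.

For a complex perturbation, the two-forms $\B(\bar a\wedge a)$ and $\bar v\cdot\A v$ now have the same exterior derivative, $2\re(\pi\bar a\wedge\A v)$. Thus
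\begin{equation}
\mathcal J=\bar v\cdot\A v-\B(\bar a\wedge a)
\end{equation}
is closed. Its flux is continuous at the surface, because the fluid part of the flux is proportional to $u\cdot v$.

Put $\mathsf A=\A(\partial_s,\partial_\varphi)$. For $v=-v_0u+v_1e_1+v_2u^\perp$ one finds
\begin{equation}
\bar v\cdot\mathsf Av=\frac wy\Big[b\big(\mu|v_0|^2+|v_1|^2+|v_2|^2\big)+2l\,\re\bar v_0v_2\Big].
\end{equation}
This is positive definite because $|l|<b$ and $\mu\ge1$. Its coefficients are integrable by Eq.~(\ref{fw}).

If $w_R>0$, then $\D_\varphi\lambda$ jumps at the surface by $(0,-(w_R/c)(u\cdot\pi\lambda)u)$ for any continuous $\lambda$. We therefore add to $\mathsf A$ the non-negative term $(w_R/c)\,\delta(s-s_R)\,u\otimes u$. The $s\varphi$ components of Eqs.~(\ref{lin}) and (\ref{curv}) then hold across the surface. We write $\|v\|^2=\int\bar v\cdot\mathsf Av\,ds$, and $\langle\cdot,\cdot\rangle$ for the associated inner product.

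\emph{The energy.} Let the perturbation be proportional to $e^{im\varphi}$, with $m\ne0$. In the exterior, $\D_\varphi$ acts on $\theta\pm\xi$ as $im+(\tilde X\pm X)\times$. The cross product operators have squared eigenvalues $0$ and $(\tilde X\pm X)^2=M\mp J$. By Eq.~(\ref{gap}),
\begin{equation}
im+z\,(\tilde X\pm X)\times\quad\text{is invertible for all }0\le z\le1. \label{inv}
\end{equation}
Since $\D$ is flat there, $a=\D\lambda$ in the exterior, with the unique choice $\lambda=\D_\varphi^{-1}a_\varphi$. Continue $\lambda$ inwards by $\D_s\lambda=a_s$. Then
\begin{equation}
\hat v=v-\pi\lambda,\qquad \hat a=a-\D\lambda
\end{equation}
are gauge invariant, and $\hat a_s=0$. Equation (\ref{lin}) determines $\hat a$ from $\hat v$ by radial integration from the exterior, where $\hat a=0$. In particular,
\begin{equation}
\D_s\hat a_\varphi=(0,-\mathsf A\hat v), \label{con}
\end{equation}
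and a perturbation with $\hat v\equiv0$ is pure gauge.

In the exterior $\mathcal J=-d\,\B(\bar\lambda,\D\lambda)$. Hence, for any $s_1>s_R$,
\begin{equation}
\mathcal E=\int_0^{s_1}\mathcal J_{s\varphi}\,ds+\B(\bar\lambda,\D_\varphi\lambda)\big|_{s_1}
\end{equation}
is independent of time. Since $\B(\bar\lambda,a_s)$ does not depend on $\varphi$, Eqs.~(\ref{lin}) and (\ref{con}) give
\begin{equation}
\partial_s\re\B(\bar\lambda,a_\varphi+\hat a_\varphi)
=2\re\B(\bar a_s,a_\varphi)-\re\,\pi\bar\lambda\cdot\mathsf A(v+\hat v)
=\bar{\hat v}\cdot\mathsf A\hat v-\mathcal J_{s\varphi}. \label{ibp}
\end{equation}

Let $\mathbb V$ be the six-dimensional space of solutions of $\D_s\lambda_1=0$ proportional to $e^{im\varphi}$. At each radius, $\B(\bar\lambda_1,\D_\varphi\lambda_2)$ is a Hermitian form on $\mathbb V$. Denote it by $q_c$ at the centre and by $q_R$ just outside the surface. Let $\lambda_0\in\mathbb V$ equal $-\lambda$ at $s=0$. Regularity gives $a_\varphi=0$ there, so $\hat a_\varphi=\D_\varphi\lambda_0$ there. We now integrate Eq.~(\ref{ibp}), and also the derivatives of $\B(\bar\lambda_1,\hat a_\varphi)$ and $\B(\bar\lambda_1,\D_\varphi\lambda_1)$. For every $\lambda_1\in\mathbb V$ this gives
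\begin{equation}
\mathcal E=\|\hat v\|^2-q_c(\lambda_0),\qquad
q_c(\lambda_1,\lambda_0)=\langle\pi\lambda_1,\hat v\rangle,\qquad
q_c(\lambda_1)-q_R(\lambda_1)=\|\pi\lambda_1\|^2. \label{three}
\end{equation}

\emph{Positivity.} At the centre $k=\tilde X=e_0$, $\tilde k=\Omega e_0$ and $X=0$. Let $\xi_\pm,\theta_\pm$ be the coefficients of $e_1\mp ie_2$ in $\xi,\theta$. Then
\begin{equation}
q_c=2\sum_\pm(1\pm m)\big(|\theta_\pm+\Omega\xi_\pm|^2+c|\xi_\pm|^2\big). \label{qc}
\end{equation}
The $e_0$ components do not appear. So for $|m|\ge1$ there is a four-dimensional subspace $\mathbb V_-$ on which $q_c\le0$.

The part of Eq.~(\ref{qc}) linear in $m$ is $im\B(\bar\lambda_1,\lambda_1)$. This form is independent of $s$, and has two positive and two negative directions. By (\ref{inv}), it is joined to $q_R$ by Hermitian forms of constant rank. Hence $q_R$ is positive definite on a two-dimensional subspace $\mathbb V_+$.

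Since $q_c\ge q_R$, the two subspaces meet only at zero, and so they span $\mathbb V$. Write $\lambda_0=\lambda_++\lambda_-$ with $\lambda_\pm\in\mathbb V_\pm$. Equations (\ref{three}) then give
\begin{equation}
\mathcal E=\|\hat v-\pi\lambda_+\|^2+q_R(\lambda_+)-q_c(\lambda_-), \label{pos}
\end{equation}
a sum of three non-negative terms.

On $\mathbb V_+$ we have $\|\pi\lambda_+\|^2\le Cq_R(\lambda_+)$ for some constant $C$. For large $|m|$ we can take $\mathbb V_+$ to depend only on the sign of $m$, so $C$ can be chosen independent of $m$. Thus $\mathcal E$ bounds $\|\hat v\|^2$ uniformly in $m$. Conversely, the non-zero eigenvalues of (\ref{qc}) are bounded away from zero. The second of Eqs.~(\ref{three}) therefore bounds $|q_c(\lambda_0)|$, and so $\mathcal E$, by a uniform multiple of $\|\hat v\|^2$. We have proved the following.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every star of Section II there is a constant $C$ such that every linear perturbation with azimuthal number $m\ne0$ satisfies $\|\hat v(t)\|\le C\|\hat v(0)\|$ for all $t$. The constant is independent of $m$. In particular, any growing non-circular mode is pure gauge.}
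\medskip

No condition at infinity was used. Rigid motions of the whole star and boundary gravitons are diffeomorphisms, and count here as gauge.

\subsection{Pulsation equation}

We turn to $m=0$. Let $\Delta$ denote the change following a ring of fluid, and put
\[
H=\Delta\ln h,\qquad \psi=r\Delta r,\qquad \zeta=\Delta(ds)/ds .
\]
Here $ds$ is the proper distance between the cylinders swept out by neighbouring rings.

The field $X$ is still a Killing field. Its transport equation along $u$ gives $u(X\cdot\tilde X)=0$ and $u(\tilde X^2)=-(1+p)\,u(X^2)$. The component of $\tilde X$ normal to a cylinder is of first order and does not affect the linearization of these relations. Each ring also conserves its angular momentum per particle and its particle number. Thus
\begin{equation}
X'\cdot\Delta X'=(1+p)X\cdot\Delta X,\quad \Delta(X^\perp\cdot X')=0,\quad \Delta(hl)=0,\quad \Delta(nb\,ds)=0. \label{lag}
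\end{equation}
These relations hold for every mode of non-zero frequency, and as usual we take them to define the dynamical perturbations.

Up to a boost of the frame, the solution of the first two relations is $\Delta X=\eta k^\perp$, $\Delta X'=\eta k'^\perp$, with $\eta=\psi/(yb)$. Varying $X\cdot X'=rr'$, whose equilibrium value is $fyb/c$, gives $\zeta=c\eta'/f$. With $\mathsf v=l/b$, the last two relations become
\begin{equation}
\Delta u=-\mathsf vHu^\perp,\qquad (\mu-\mathsf v^2)H=-\zeta-\psi/b^2 . \label{cont}
\end{equation}

The shape operator of a cylinder obeys three exact equations,
\begin{equation}
\mathsf SX=X',\qquad \det\mathsf S=1+p+\ddot r/r,\qquad h'/h=u\cdot\mathsf Su . \label{exact}
\end{equation}
The second is the Gauss equation, in which dots are proper time derivatives orthogonal to $X$. To first order $\ddot r/r=\psi_{tt}/(Yb^2)$. The third is Euler's equation.

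In equilibrium $\mathsf Su=\varkappa_1u+\varkappa_2u^\perp$ and $\mathsf Su^\perp=-\varkappa_2u+\varkappa_3u^\perp$, where
\[
\varkappa_1=\frac{\sqrt K}Y,\quad \varkappa_2=\frac\Omega Y,\quad \varkappa_1\varkappa_3=1+p-\varkappa_2^2,\quad
\varkappa_1\mathsf v=\Omega\tau,\quad \varkappa_3-2\varkappa_2\mathsf v-\varkappa_1\mathsf v^2=\frac f{\varkappa_1}.
\]
Let $\delta_i$ be the corresponding components of $\Delta\mathsf S$ in the unperturbed basis. Linearizing Eqs.~(\ref{exact}) gives
\begin{gather*}
\delta_2=-\mathsf v\delta_1-2\varkappa_2\psi/b^2,\qquad \delta_3=\mathsf v\delta_2+(\varkappa_1-\varkappa_3)\psi/b^2,\\
\varkappa_3\delta_1+\varkappa_1\delta_3+2\varkappa_2\delta_2=wH+\psi_{tt}/(Yb^2),\qquad
-H'-\varkappa_1\zeta=\delta_1+2\varkappa_2\mathsf vH .
\end{gather*}
The first three of these yield
\[
\frac{f\delta_1}{\varkappa_1}=wH+\frac{\psi_{tt}+(Yf+4\Omega^2-\Phi)\psi}{Yb^2}.
\]
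We insert this in the fourth, eliminate $\zeta$ by Eq.~(\ref{cont}), and introduce
\begin{equation}
\Psi=-c^2\psi,\quad N=\mu K-\Omega^2x^2,\quad W=\frac w{2Yf^2K},\quad L\Psi=2K\Psi_x-(\Phi+2\Omega^2x)\Psi .
\end{equation}
Equation (\ref{cont}) and Euler's equation then read $\R_1=0$ and $\Psi_{tt}=\R_2$, where
\begin{align}
\R_1&=NfH-L\Psi, \label{R1}\\
\R_2&=(\Phi-4\Omega^2)\Psi+K(2YfH_x-\mu fH+wH)+\Omega^2x(x+2)fH \nonumber\\
&=(\Phi-4\Omega^2)\Psi+W^{-1}(wH/f)_x+Y(\Phi+2\Omega^2x)fH. \label{R2}
\end{align}
As for static stars, the remaining field equations follow at non-zero frequency from the Bianchi identity. The boundary conditions are $\Psi=0$ at the centre and $\Delta p=wH=0$ at the surface.

This is a Sturm--Liouville problem in $L^2(W\,dx)$ for the squared frequency $\sigma^2$, with quadratic form
\begin{equation}
Q[\Psi]=\int_0^{x_R}W\left[\frac{Y(L\Psi)^2}{N}+(4\Omega^2-\Phi)\Psi^2\right]dx. \label{Q}
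\end{equation}
The form domain consists of the locally absolutely continuous $\Psi\in L^2(W\,dx)$ for which $Q$ is finite. The surface condition is the natural boundary condition of $Q$.

Note that $\mu Y\Phi\le N\le\mu K$, and that the integrating factor of $L$ is bounded above and below. After absorbing this factor in $\Psi$, the squared form norm is equivalent to $\int n(\Psi_x^2/\mu+\Psi^2/x)\,dx$. Thus $\Psi^2=o(x)$ at the centre. Since $\mu/n=2Y(1/n)_x$, the Cauchy--Schwarz inequality gives $\Psi^2\le C(1/n-1/n_c)$ on form-bounded sets. Hence $W\Psi^2$ is uniformly bounded on such sets, and the bound is locally uniform in $(p_c,\Omega)$.

A form-bounded sequence therefore has a subsequence that converges locally uniformly and weakly in $H^1_{\rm loc}$. Along it, $\int W\Psi^2dx$ and the second term of $Q$ converge by dominated convergence, and the first term is lower semicontinuous. The same holds if $(p_c,\Omega)$ varies along the sequence and converges. So the spectrum is discrete, and the lowest eigenvalue $\sigma_0^2$ is lower semicontinuous in $(p_c,\Omega)$. The star is stable against circular perturbations if $\sigma_0^2>0$, and has an exponentially growing mode if $\sigma_0^2<0$.

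\subsection{Onset of instability}

For any pair of functions $(\Psi,H)$, define its defect by $\mathfrak D=W(\Psi\R_2+YfH\R_1)$. Equations (\ref{R1}) and (\ref{R2}) give an identity of Picone type: for any function $\chi$, the integrand of $Q[\chi\Psi]$ equals
\begin{equation}
\frac{WY}{N}\big[L(\chi\Psi)-\chi NfH\big]^2-\chi^2\mathfrak D+\left(\frac{\chi^2wH\Psi}{f}\right)_x . \label{picone}
\end{equation}
We shall construct pairs whose defect has a definite sign.

\emph{Comparison pairs.} The displacements towards neighbouring rigidly rotating stars suggest the following family. For constants $\alpha,\gamma$, put $g=\alpha(1-w_c/c)+2\gamma/c$ and
\begin{equation}
\Pi=\alpha w_c+gI,\quad E=c\alpha+g\Phi-\gamma x,\quad H=\frac{\Pi}{Yw},\quad \Psi=YfH-E. \label{pair}
\end{equation}
Put also $\Theta=2\Psi-xE$ and $\Sigma=\gamma K-\Omega^2\Theta$. Direct substitution gives
\begin{gather*}
Y(gf+wH)=E+\gamma(x+2),\qquad W^{-1}(wH/f)_x=K(gf+wH-2fH),\\
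\R_1+\R_2=2K(E_x+wH-fH)+2\Omega^2xfH+2[\Phi+\Omega^2(x-2)]\Psi .
\end{gather*}
With $YfH=E+\Psi$, these yield
\begin{equation}
\R_1=-\tau\Sigma,\qquad \R_2=(x+2)\Sigma/Y,\qquad \mathfrak D=W\Sigma\Theta/Y. \label{res}
\end{equation}

Next define
\begin{equation}
U=2\alpha(c-f)+2gj-\tau\Pi,\qquad S=\gamma j+\Omega^2U .
\end{equation}
Both vanish at the centre. From $df/dI=-1/Y$, $dj/dI=\tau$ and $d\tau/dI=2/(wY^2)$ we obtain
\begin{gather}
\frac{dU}{dI}=2\alpha(1-\tau)+g\tau-\Pi\frac{d\tau}{dI}, \label{UI}\\
\left(\frac jf\right)_x=WK\Phi,\qquad \left(\frac Uf\right)_x=\frac{WK}Y(\gamma x^2-\Theta),\qquad \left(\frac Sf\right)_x=\frac{WK}Y\Sigma. \label{Sx}
\end{gather}

Let the subscripts $0$ and $1$ refer to $(\alpha,\gamma)=(1,0)$ and $(0,1)$. Then
\[
\Pi_0=w_c+I-\frac{w_cI}c,\quad \Pi_1=\frac{2I}c,\quad U_0=2I-\frac{2w_cj}c-\tau\Pi_0,\quad U_1=\frac{4j}c-\tau\Pi_1,
\]
and therefore
\begin{equation}
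\Pi_0E_1-\Pi_1E_0=-YU_0,\qquad c(S_1\Pi_0-S_0\Pi_1)=cj\Pi_0+4\Omega^2Z=F. \label{det}
\end{equation}

\emph{Stars with $F_R\ge0$.} In Eq.~(\ref{pair}) we now let the coefficients vary,
\[
\alpha=S_1/f,\qquad \gamma=-S_0/f=-\Omega^2U_0/f,
\]
and mark the resulting quantities with an asterisk. Equations (\ref{Sx}) and (\ref{det}) give
\begin{equation}
\Pi_*=\frac F{cf},\qquad \alpha\gamma_x-\gamma\alpha_x=-\frac{WK}Y\Sigma_*,\qquad \Sigma_*=-\Omega^2\left(\Theta_*+\frac{KU_0}f\right). \label{star}
\end{equation}
Derivatives enter $\mathfrak D$ only through $(w/f)(\Psi H_x-H\Psi_x)$. By Eq.~(\ref{det}), varying the coefficients therefore adds $-(\alpha\gamma_x-\gamma\alpha_x)U_0/f$ to the defect in Eq.~(\ref{res}). The total is
\begin{equation}
\mathfrak D_*=-\frac{\Omega^2W}{Y}\left(\Theta_*+\frac{KU_0}f\right)^2\le0 . \label{square}
\end{equation}

Suppose $F_R\ge0$. By (\ref{Fpos}), $H_*>0$ on $(0,x_R)$. Near the centre we have $\alpha\simeq w_cx^2/(4c)$, $\gamma=O(x^2)$, $\Psi_0\simeq c\mu_cx/2$ and $\Psi_1=O(x^2)$. So $\Psi_*>0$ and $H_*/\Psi_*=O(1/x)$ there. At a first interior zero of $\Psi_*$, Eq.~(\ref{square}) would give $\R_1\le0$. Then $2K(\Psi_*)_x\ge NfH_*>0$, which is impossible at such a zero. Hence $\Psi_*>0$ on $(0,x_R)$.

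Any $\Psi$ in the form domain can thus be written as $\chi\Psi_*$. Integrate (\ref{picone}) from $0$ to $x$. The boundary term vanishes at the centre and is non-negative at $x$. Letting $x\to x_R$, we find
\begin{equation}
Q[\Psi]\ge\int_0^{x_R}\left\{\frac{WY}N(L\Psi-\chi NfH_*)^2+\chi^2|\mathfrak D_*|\right\}dx\ge0. \label{Qpos}
\end{equation}

\emph{Zero modes.} Suppose that $F_R\ge0$ and $\sigma_0^2=0$, with eigenfunction $(\Psi,H)$. Equation (\ref{Qpos}) gives $(\Psi,H)=\chi(\Psi_*,H_*)$. The factor $\chi$ never vanishes, because $(\Psi,H)$ is a non-trivial solution of a first order linear system. Hence $\mathfrak D_*\equiv0$, and so $\Sigma_*\equiv0$.

By Eq.~(\ref{star}), the non-zero vector $(\alpha,\gamma)$ then has constant direction. The eigenfunction is therefore pointwise proportional to a pair (\ref{pair}) with constant coefficients and $\Sigma\equiv0$. By Eq.~(\ref{res}) this pair solves the same system, so the factor of proportionality is constant. The pair has $S\equiv0$ by Eq.~(\ref{Sx}), and $\Pi(x_R)=0$ by the boundary condition. Equation (\ref{det}) now forces $F_R=0$.

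For this pair, $\Pi=g(I-I_R)$ with $g\ne0$. If $\Omega\ne0$, then $S\equiv0$ and Eq.~(\ref{UI}) show that $(I_R-I)\,d\tau/dI$ is an affine function of $\tau$. This function vanishes at $\tau_R$, since $\int dI/(I_R-I)$ diverges. Integration gives
\begin{equation}
I_R-I\propto(\tau_R-\tau)^{\nu+1} \label{power}
\end{equation}
for a constant $\nu$. But $dI/d\tau=h_c^4n/(2h^3)$ and $\tau_R-\tau=(h^2-h_R^2)/h_c^2$. So Eq.~(\ref{power}) is equivalent to Eq.~(\ref{exc}), and $\nu\ge0$ because $n$ increases with $h$.

\emph{Stars with $F_R\le0$.} Assume now that Eq.~(\ref{exc}) holds and that $F_R\le0$. Take the pair (\ref{pair}) with constant coefficients, $\alpha=1$ and $\Pi(x_R)=0$. By Eq.~(\ref{power}),
\[
g=-\frac{w_c}{I_R}=-\frac{2(\nu+1)}{\tau_R},\qquad \Pi\frac{d\tau}{dI}=2\left(1-\frac\tau{\tau_R}\right).
\]
Equation (\ref{UI}) then gives $U=-\gamma_0j$ and $S=\gamma_1j$, where
\[
\gamma_0=2+\frac{2\nu}{\tau_R}>0,\qquad \gamma_1=\gamma-\Omega^2\gamma_0=-\frac{F_R}{2PI_R}\ge0 .
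\]
The last equality is Eq.~(\ref{det}) at the surface. In particular $\gamma\ge0$. From Eq.~(\ref{Sx}),
\[
\Sigma=\gamma_1Y\Phi,\qquad \Theta=\gamma x^2+\gamma_0Y\Phi>0,\qquad (x+2)\Psi=\Theta+xYfH>0 .
\]

Define $\chi$ by $\chi(0)=1$ and $2K\chi_x/\chi=\R_1/\Psi=-\gamma_1x\Phi/\Psi$. Then $0<\chi\le1$, and the square in (\ref{picone}) vanishes. Since $w$ decreases, $I_R-I\le w(x_R-x)/2$, so $H$ is bounded and tends to zero at the surface. Thus $\chi\Psi$ lies in the form domain, the boundary terms vanish, and
\begin{equation}
Q[\chi\Psi]=\frac{F_R}{2PI_R}\int_0^{x_R}\chi^2W\Phi\,\Theta\,dx . \label{Qneg}
\end{equation}
This is zero if $F_R=0$ and negative if $F_R<0$.

For $\Omega=0$ the familiar static turning point argument applies to any EOS. The pair $(\Psi_0,H_0)$ has $\R_1=\R_2=0$, and $F=cj\Pi_0$. If $F_R\le0$, then $H_0$ vanishes at some $x_1\le x_R$. Take $\Psi=\Psi_0$ up to $x_1$, and continue it by $L\Psi=0$. Then $Q=-\int_{x_1}^{x_R}W\Phi\Psi^2dx$. This is zero if $F_R=0$. It is negative if $F_R<0$, because $\Psi_0$ and $H_0$ have no common interior zero.

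\emph{Stars near a turning point.} Finally, let $F_R=0$ and $\Omega\ne0$, and suppose that Eq.~(\ref{exc}) fails. We have shown that $Q\ge0$ and that there is no zero mode, so $\sigma_0^2>0$. By lower semicontinuity, this persists on a small rectangle in the coordinates $(p_c,J)$. By Eqs.~(\ref{turn}) and (\ref{trans}), $(\partial M/\partial p_c)_J$ takes both signs on the rectangle. If $M$ were injective on every segment of constant $J$, then by continuity it would be monotone in the same sense on all of them. So some segment contains two stars of equal mass. Collecting the cases, we have the following.

\medskip\noindent
\textbf{Theorem 2.} \emph{For the stars of Section II, with $F_R$ given by Eq.~(\ref{FR}):}

\emph{(i) If $F_R>0$, then $\sigma_0^2>0$.}

\emph{(ii) If $\Omega=0$, or if Eq.~(\ref{exc}) holds for $h_R<h\le h_c$, then $\sigma_0^2$ has the sign of $F_R$.}

\emph{(iii) Every other star with $F_R=0$ has a neighbourhood in which $\sigma_0^2>0$. This neighbourhood contains stars beyond the turning point, and pairs of distinct stars with the same $M$ and $J$.}

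\subsection{Linear equation of state}

The family (\ref{exc}) contains the bag model $p=(\rho-\rho_R)/3$, for which $\nu=0$. It extends to $p=\kappa\rho$ with $0<\kappa<1$, for which $h_R=0$ and $\nu=(1/\kappa-3)/2>-1$. These stars have no surface: $x_R=\infty$, $\tau_R=1$ and $P=2\kappa p_c/(1-\kappa)$. Equation (\ref{FR}) becomes
\[
F_R=\frac{PI_R}{\kappa}\left[1+(1-2\kappa)\Omega^2-\kappa p_c\right].
\]

The proof of (\ref{Qpos}) applies unchanged to compactly supported $\Psi$. In the proof of (\ref{Qneg}) we still have $\gamma_0>0$, and now $H=1$, $\Psi=O(x)$ and $w=O(x^{-2-\nu})$. The integrals converge and the boundary term at infinity vanishes. Cutting off the trial function between $x_1$ and $2x_1$ changes $Q$ by $O(x_1^{-1-\nu})$. Hence the pulsation energy $Q$ is non-negative on all displacements of compact support if and only if
\begin{equation}
\kappa p_c\le1+(1-2\kappa)\Omega^2 .
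\end{equation}
This establishes the conjectured threshold for the EOS simulated in \cite{GBD}.

\subsection{A rotating extension of the Sharma--Rahaman--Karar solution}

Consider the EOS
\begin{equation}
1+p=\frac{h^2}{1-b_0h},\qquad \mu=\frac2{(2-b_0h)(1-b_0h)}\ge1, \label{srk}
\end{equation}
with $b_0\ge0$ and $b_0h<1$. The rotating interior is fixed in closed form by
\begin{equation}
c^2r^2=\Phi=2h_c^2\ln\frac{y-b_0h_c}{1-b_0h_c}-\Omega^2(y^2-1),
\end{equation}
since Eq.~(\ref{metric}) reads $\mathbf g=-(y\,dt-l\,d\varphi)^2+b^2d\varphi^2+Y\,dy^2/K$. For $\Omega=0$, $b_0=B\sqrt A$ and $h_c=\sqrt A/(1+AB)$, we get
\[
y=\frac{AB+e^{Ar^2/2}}{1+AB},\qquad \rho=1+Ae^{-Ar^2}.
\]
This is the solution of \cite{SRK} in our units.

In the static case Eq.~(\ref{FR}) reduces to $F_R=Pc^2(1-AM)$. Restoring $\Lambda$, Theorems 1 and 2 show that the solution of \cite{SRK} with $B\ge0$ is stable if $AM<|\Lambda|$ and unstable if $AM>|\Lambda|$. The example given there has $A=0.5$, $\Lambda=-0.0625$ and $M=0.1327$. Thus $AM\approx1.06|\Lambda|$, and the example is unstable.

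At fixed $b_0$ we have $AM=\ln[A/(\rho_R-1)]-(\rho_R-1)$, which increases from negative values to infinity with $A$. So a static turning point exists. By Eq.~(\ref{trans}), it continues to small $\Omega\ne0$. The EOS (\ref{srk}) has $n_R>0$, so Eq.~(\ref{exc}) would require $\nu=0$ and $\mu\equiv3$, which is false. Theorem 2(iii) therefore applies. This family contains pairs of distinct rotating stars with the same $M$ and $J$ that are both stable, against circular and non-circular perturbations alike.

\section{Discussion}

Every causal, rigidly rotating BTZ star of finite radius below the mass turning point is linearly stable, with no symmetry imposed on the perturbation. Beyond the turning point, any instability must be circularly symmetric. The absence of non-circular instabilities rests on the parallel form $\B$, which reduces the gravitational energy to a finite-dimensional form, and on the inequality $M\pm J>-1$, which fixes its signature.

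The second half of the conjecture of Gundlach and Bourg fails for a simple reason. The stationary perturbation at the turning point preserves the total angular momentum, but in general it transfers angular momentum between rings. An inviscid circular motion cannot do this. For the EOS (\ref{exc}), the distribution of angular momentum over the particles has the same shape in every rigidly rotating star, so no transfer is needed. The linear EOS used in the simulations has this special property.

Our results are linear and assume a barotropic perfect fluid, and Theorem 1 assumes a finite radius. For a rotating star with a general EOS, we have not determined how far stability extends beyond the turning point. That question is reduced to the sign of the explicit form (\ref{Q}).

\end{document}
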